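\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs,dsfont,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathds{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Tr}{\mathrm{Tr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A short proof of the semi-classical limit]{A short proof of the quantitative semi-classical limit of a large Fermi system}
\author{Claude}
\date{Autonomous unpublished manuscript}

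\begin{abstract}
We study $N$ trapped fermions in three dimensions, in the joint mean-field and semi-classical limit, with repulsion $\lambda|x|^{-a}$, $0<a\leq1$. We give a short proof of C\'ardenas' theorem on the rate at which approximate ground states approach the Thomas-Fermi state. It uses only coherent states and Lieb's variational principle, and its rate is at least as good as the original one for every $a$. The statement needs one correction, because the Weyl quantization of the Thomas-Fermi state is never trace class. We prove the trace norm bound for the Toeplitz quantization, and a Hilbert-Schmidt bound for the Weyl quantization.
\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection{Setting and earlier work}
A system of $N$ spinless fermions in a trap $U$, with pair potential $V$, is described by the Hamiltonian
\begin{equation}
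{\rm H}_N\equiv\sum_{i=1}^N\big(-\hbar^2\Delta_{x_i}+U(x_i)\big)+\frac1N\sum_{i<j}V(x_i-x_j),\qquad \hbar\equiv N^{-1/3},
\end{equation}
on $\bigwedge^NL^2(\R^3)$. Let $E_N$ be the bottom of its spectrum. A normalized vector $\Psi_N$ is an \textit{approximate ground state with rate} $\ve_N\geq0$ if
\begin{equation}
\langle\Psi_N,{\rm H}_N\Psi_N\rangle=E_N+N\ve_N .
\end{equation}
By a \textit{density matrix} we mean a trace class operator $\gamma$ on $L^2(\R^3)$ with $0\leq\gamma\leq1$, and we write $\varrho_\gamma(x)\equiv N^{-1}\gamma(x,x)$. The one-particle reduced density matrix $\gamma_{\Psi_N}$ is an example, and has trace $N$. The Wigner function of a Hilbert-Schmidt operator $\gamma$ is
\begin{equation}
f_\gamma(q,p)\equiv\int_{\R^3}\gamma\big(q+\tfrac y2,q-\tfrac y2\big)e^{-iy\cdot p/\hbar}\,dy ,
\end{equation}
and the inverse of the map $\gamma\mapsto f_\gamma$ is the Weyl quantization.

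For large $N$ the system is governed by the minimizer $\varrho_\TF$ of the Thomas-Fermi functional. This is a probability density which satisfies, for some $\mu\in\R$,
\begin{equation}\label{eq:TF}
{\rm C}_\TF\,\varrho_\TF^{2/3}=(U+V*\varrho_\TF-\mu)_-\,,\qquad {\rm C}_\TF\equiv(6\pi^2)^{2/3},
\end{equation}
and we use no other property of it. The \textit{Thomas-Fermi state} is
\begin{equation}\label{def:f}
f_\TF(q,p)\equiv\1\big(|p|^2\leq{\rm C}_\TF\,\varrho_\TF(q)^{2/3}\big),
\end{equation}
and $\gamma_\TF$ denotes its Weyl quantization.

Convergence of energies and position densities was established by Lieb and Simon \cite{LS}. Fournais, Lewin and Solovej \cite{FLS} proved the weak convergence of $f_{\gamma_{\Psi_N}}$ to $f_\TF$, and C\'ardenas \cite{C23} upgraded it to convergence in several norms. These results give no rate. The quantitative problem was taken up by C\'ardenas in \cite{C25}. For $V=\lambda|x|^{-a}$ with $0<a\leq 1$, and for $\ve_N=O(N^{-1/6})$, Theorem 1 of that paper states that
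\begin{equation}\label{eq:old}
\begin{gathered}
\|\gamma_{\Psi_N}-\gamma_\TF\|_\Tr\leq CN\hbar^\delta|\ln\hbar|^{1/4},\\
\delta\equiv\frac12\min\Big(\frac{6-5a}{16+5a},\frac{4+15a}{2(16+5a)}\Big),
\end{gathered}
\end{equation}
without the logarithm if $a<1$. The argument conjugates ${\rm H}_N$ in Fock space by the particle-hole transformation of a Hartree minimizer. It relies on the commutator estimates and the Hartree to Thomas-Fermi limit of C\'ardenas and Lafleche \cite{CL}, and on Mikkelsen's sharp Weyl law for non-smooth potentials \cite{Mik}. The purpose of this article is to give a proof that needs none of these tools.

\subsection{The choice of quantization}
Read literally, \eqref{eq:old} is false, and so we do not prove it in that form. A trace class operator has a continuous Wigner function, whereas $f_\TF$ has a jump. The left side of \eqref{eq:old} is therefore infinite for every $N$; see Proposition \ref{prop:weyl}. The operator $\gamma_\TF$ enters \cite{C25} through a trace norm estimate quoted from \cite[Theorem 1.6]{CL}, to which the same remark applies.

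It suffices to smooth the jump at the scale $\sqrt\hbar$. For $z=(q,p)\in\R^6$ let
\begin{equation}
G(x)\equiv(\pi\hbar)^{-3/2}e^{-|x|^2/\hbar},\qquad \phi_z(x)\equiv G(x-q)^{1/2}e^{ip\cdot x/\hbar}.
\end{equation}
The \textit{Toeplitz quantization} of a function $b$ on $\R^6$ is
\begin{equation}\label{def:T}
T(b)\equiv N\int b(z)\,|\phi_z\rangle\langle\phi_z|\,dz,\qquad dz\equiv\frac{dq\,dp}{(2\pi)^3}.
\end{equation}
We set $\Gamma_\TF\equiv T(f_\TF)$. This is the Weyl quantization of the convolution of $f_\TF$ with $G(q)G(p)$, and it is a density matrix of trace $N$. We prove \eqref{eq:old} with $\Gamma_\TF$ in place of $\gamma_\TF$, under the hypotheses of \cite{C25}. We also recover the trace norm comparison with the Hartree minimizer, which is the main step of \cite{C25}, and the consequences drawn there from \eqref{eq:old}.

\medskip
\noindent\textit{Organization of this article}. The results are stated in Section \ref{sec:main}. Sections \ref{sec:prelim}--\ref{sec:proof} contain the complete proof of Theorem \ref{thm1}. Appendix \ref{app:weyl} shows that $\gamma_\TF$ is not trace class, and Appendix \ref{app:more} proves the complements to Theorem \ref{thm1}.

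\section{Main results}\label{sec:main}

\subsection{Statements}
Our assumptions are those of \cite{C25}.

\begin{condition}\label{cond}
The trap $U$ is twice continuously differentiable, $U(x)\to\infty$ as $|x|\to\infty$, and $e^{-\beta|x|}D^2U$ is bounded for some $\beta>0$. The interaction is $V(x)=\lambda|x|^{-a}$ with $\lambda>0$ and $0<a\leq1$.
\end{condition}

\begin{theorem}[Quantitative convergence of states]\label{thm1}
Assume Condition \ref{cond}. There is $C>0$, depending only on $U$ and $V$, such that for all $N\geq1$ and every approximate ground state $\Psi_N$ with rate $\ve_N$,
\begin{align}
\|\gamma_{\Psi_N}-\Gamma_\TF\|_\Tr&\leq CN(\ve_N+\hbar)^{1/4},\label{eq:main1}\\
\|\gamma_{\Psi_N}-\gamma_\TF\|_\HS&\leq CN^{1/2}(\ve_N+\hbar)^{1/4}.\label{eq:main2}
\end{align}
In particular, if $\ve_N=O(N^{-1/6})$ and $\delta$ is as in \eqref{eq:old}, then
\begin{equation}\label{eq:main3}
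\|\gamma_{\Psi_N}-\Gamma_\TF\|_\Tr=O(N\hbar^{1/8}),\qquad\text{and}\qquad \hbar^{1/8}\leq\hbar^\delta .
\end{equation}
\end{theorem}

The next statement explains why \eqref{eq:main1} and \eqref{eq:main2} involve different operators.

\begin{proposition}\label{prop:weyl}
For every $N\geq1$, the operator $\gamma_\TF$ is not trace class.
\end{proposition}

\begin{remark}
No logarithm appears in \eqref{eq:main3}, even for the Coulomb potential, where $\delta=1/42$. By \eqref{eq:main2} and the Cauchy-Schwarz inequality, the bound \eqref{eq:old} does hold for $\gamma_\TF$ itself if the trace norm is replaced by the sum of the $O(N)$ largest singular values.
\end{remark}

The following bounds were deduced from \eqref{eq:old} in \cite[Remark 2.1]{C25}. They do not depend on a choice of quantization, and they remain true.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm1}, let $f_N$ and $\varrho_N$ be the Wigner function and the position density of $\gamma_{\Psi_N}$. Then
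\[
\|f_N-f_\TF\|_{L^2}+\|\widehat f_N-\widehat f_\TF\|_{L^\infty}+\|\varrho_N-\varrho_\TF\|_{L^1}\leq C(\ve_N+\hbar)^{1/4},
\]
and the momentum densities obey the same $L^1$ bound.
\end{corollary}

A small addition to the proof gives the optimal power and covers other natural reference states. Define the Thomas-Fermi Hamiltonian by
\begin{equation}
H_\TF\equiv-\hbar^2\Delta+W,\qquad W\equiv U+V*\varrho_\TF-\mu ,
\end{equation}
and the Hartree functional, on density matrices of any trace, by
\begin{equation}
\begin{gathered}
\mathscr E_N(\gamma)\equiv\tr(-\hbar^2\Delta+U-\mu)\gamma+ND(\varrho_\gamma),\\
D(\sigma)\equiv\frac12\iint\sigma(x)V(x-y)\sigma(y)\,dx\,dy .
\end{gathered}
\end{equation}

\begin{theorem}[Optimal power]\label{thm2}
In the setting of Theorem \ref{thm1}, let $N\geq2$, and let $\omega$ be $\Gamma_\TF$, or $\1(H_\TF\leq0)$, or a minimizer of $\mathscr E_N$. Then
\begin{equation}\label{eq:sharp}
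\|\gamma_{\Psi_N}-\omega\|_\Tr\leq CN(\ve_N+\hbar)^{1/2}|\ln\hbar|^{1/2}.
\end{equation}
For $\ve_N=O(N^{-1/6})$ this is $O(N\hbar^{1/4}|\ln\hbar|^{1/2})$. In that class of states the power $1/4$ cannot be increased, for any choice of $\omega$ independent of $\Psi_N$.
\end{theorem}

\subsection{Outline of the proof}
Theorem \ref{thm1} is proved in three steps.

\medskip
\noindent(i) We show that $\gamma_{\Psi_N}$ nearly minimizes the linear energy $\tr H_\TF\gamma$. The upper bound on $E_N$ is the classical coherent state argument, see \cite{Lieb2,Thi}. The lower bound on ${\rm H}_N$ is Onsager's completion of the square \cite{Ons}. We complete the square around the bounded density $\varrho_\TF$, so the singularity of $V$ can be removed without any a priori estimate on $\Psi_N$.

\medskip
\noindent(ii) A quantitative bathtub principle shows that the Husimi function of $\gamma_{\Psi_N}$ is close to $f_\TF$ in $L^1$. The idea that an accurate energy leaves few particles outside the Fermi sea appears in the work of Bach \cite{Bach1} and of Graf and Solovej \cite{GS}, and \cite{CL} uses a variational argument for Hartree minimizers. As in \cite{C25}, we treat a thin shell around the Fermi level separately. Here the shell lies in phase space, so we only need its volume and never count eigenvalues.

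\medskip
\noindent(iii) Since $f_\TF$ takes only the values $0$ and $1$, this $L^1$ distance controls the operator $\gamma_{\Psi_N}$ itself. The identity $f_\TF^2=f_\TF$ was used in \cite{C23} to pass from weak to strong convergence, and our trace norm inequality is a variant of one known for projections \cite{PP}. It requires no regularity of the density matrix, which is why commutator estimates are not needed.

\subsection{Notations}
\begin{itemize}[leftmargin=*]
\item We abbreviate $\varrho\equiv\varrho_\TF$, $f\equiv f_\TF$ and $\Gamma\equiv\Gamma_\TF$.
\item On phase space, integrals, volumes $|\cdot|$, norms and inner products refer to the measure $dz$ of \eqref{def:T}. Thus $(2\pi)^{-3}\int f\,dp=\varrho$ and $\int f=1$.
\item $\|X\|_\Tr=\tr|X|$, $\|X\|_\HS^2=\tr X^*X$, and $s_-=\max(-s,0)$.
\item Unbounded operators are understood as quadratic forms.
\item Unless stated otherwise, constants $C$ depend only on $U$ and $V$.
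\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Coherent states}
We recall some standard Gaussian identities; see e.g.\ \cite{Lieb2,FLS}. The Husimi function of a density matrix is $m_\gamma(z)\equiv\langle\phi_z,\gamma\phi_z\rangle\in[0,1]$. Since $N\hbar^3=1$, Plancherel's theorem gives $T(1)=1$. Moreover,
\begin{equation}\label{eq:dual}
\tr T(b)=N\int b,\qquad \tr T(b)\gamma=N\int b\,m_\gamma .
\end{equation}
In particular $\Gamma$ is a density matrix of trace $N$, and $\varrho_\Gamma=\varrho*G$. For a continuous potential $v$, bounded below and of at most exponential growth,
\begin{align}
\langle\phi_z,(-\hbar^2\Delta+v)\phi_z\rangle&=|p|^2+\tfrac32\hbar+(v*G)(q),\label{eq:lower}\\
T\big(|p|^2+v(q)\big)&=-\hbar^2\Delta+\tfrac32\hbar+v*G.\label{eq:upper}
\end{align}
Finally, let $S$ be the convolution on $\R^6$ with the probability density $G(q)G(p)$. It is a Fourier multiplier with values in $[0,1]$, and
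\begin{equation}\label{eq:wigner}
\|\gamma\|_\HS^2=N\|f_\gamma\|_{L^2}^2,\qquad m_\gamma=Sf_\gamma,\qquad f_\Gamma=Sf .
\end{equation}

\subsection{Properties of the Thomas-Fermi state}
Because $V*\varrho\geq0$, equation \eqref{eq:TF} gives $\varrho\leq C(U-\mu)_-^{3/2}$. Hence $\varrho$ is bounded and has compact support, and $W$ is continuous and tends to infinity. The set $K\equiv\{W\leq1\}$ is therefore compact, and it contains the support of $\varrho$. We define
\begin{equation}
w\equiv\min(W,1),\qquad h(q,p)\equiv|p|^2+w(q),\qquad e\equiv\int hf .
\end{equation}
By \eqref{eq:TF} and \eqref{def:f}, $f=\1(h<0)$ almost everywhere, and
\begin{equation}\label{eq:e}
e=\int\big(|p|^2+W\big)f=\int\big(|p|^2+U\big)f+2D(\varrho)-\mu .
\end{equation}

\begin{lemma}\label{lem:TF}
The following hold.
\begin{enumerate}[leftmargin=*]
\item $V*G\leq V$ on $\R^3$, and $U*G\leq U+C\hbar$ on $K$.
\item $T(h)\leq H_\TF+C\hbar$.
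\item $|\{|h|\leq t\}|\leq Ct$ for $0\leq t\leq\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The potential $V$ is superharmonic in $\R^3$ because $0<a\leq1$, and $G$ is a radial probability density. This gives the first inequality. For $x\in K$, Taylor's formula gives
\[
U(x-y)\leq U(x)-y\cdot\nabla U(x)+C|y|^2e^{\beta|y|}.
\]
Integrating against $G(y)$ gives the second.

(2) On $K$ we have $w*G\leq W*G\leq W+C\hbar$ by (1). Outside $K$ we have $w*G\leq1\leq W$. Now use \eqref{eq:upper}.

(3) If $|h(q,p)|\leq t$, then $q\in K$. For each such $q$, the admissible $p$ fill a set of Lebesgue measure $\frac{4\pi}3\big[(w(q)-t)_-^{3/2}-(w(q)+t)_-^{3/2}\big]\leq Ct$.
\end{proof}

\section{Energy estimates for singular potentials}\label{sec:energy}

We use Lieb's variational principle \cite{Lieb1}; see also \cite{Bach1,Bach2}. It states that if $V\geq0$, then every density matrix $\omega$ with $\tr\omega=N$ and $\tr(-\hbar^2\Delta+|U|)\omega<\infty$ satisfies
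\begin{equation}\label{eq:Lieb}
E_N\leq\tr(-\hbar^2\Delta+U)\omega+ND(\varrho_\omega)-\frac1{2N}\iint V(x-y)|\omega(x,y)|^2dx\,dy .
\end{equation}

\begin{lemma}\label{lem:energy}
Every approximate ground state with rate $\ve_N$ satisfies
\begin{equation}\label{eq:energy}
\tr H_\TF\gamma_{\Psi_N}\leq N(e+\ve_N+C\hbar).
\end{equation}
\end{lemma}

\begin{proof}
\textit{Upper bound.} Lemma \ref{lem:TF}(1) gives $V*G*G\leq V$, so that $D(\varrho*G)\leq D(\varrho)$. We apply \eqref{eq:Lieb} to $\Gamma$ and drop the last term. By \eqref{eq:lower}, Lemma \ref{lem:TF}(1) and \eqref{eq:e},
\begin{equation}\label{eq:ub}
\begin{aligned}
E_N&\leq\tr(-\hbar^2\Delta+U)\Gamma+ND(\varrho*G)\\
&\leq N\Big(\int\big(|p|^2+U\big)f+D(\varrho)+C\hbar\Big)=N\big(e+\mu-D(\varrho)+C\hbar\big).
\end{aligned}
\end{equation}

\textit{Lower bound.} For a suitable constant $c_a>0$, the bounded potential
\[
V_\hbar(x)\equiv\lambda(|x|^2+\hbar^2)^{-a/2}=\lambda c_a\int_0^\infty t^{a/2-1}e^{-t\hbar^2}e^{-t|x|^2}dt
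\]
is a superposition of Gaussians, hence positive definite. Therefore the measure $\nu=\sum_i\delta_{x_i}-N\varrho$ satisfies $\iint V_\hbar(x-y)\,d\nu(x)\,d\nu(y)\geq0$. Expanding this inequality and using $V_\hbar\leq V$, we obtain
\[
\frac1N\sum_{i<j}V(x_i-x_j)\geq\sum_{i=1}^N(V_\hbar*\varrho)(x_i)-ND(\varrho)-\frac12V_\hbar(0).
\]
Here $V_\hbar(0)=\lambda\hbar^{-a}\leq\lambda N\hbar$. Also
\[
V(x)-V_\hbar(x)\leq\lambda|x|^{-a}-\lambda(|x|+\hbar)^{-a}\leq\lambda a\hbar|x|^{-a-1}.
\]
Since $a+1<3$ and $\varrho\in L^1\cap L^\infty$, it follows that $V_\hbar*\varrho\geq V*\varrho-C\hbar$ everywhere. Thus
\begin{equation}\label{eq:lb}
\langle\Psi_N,{\rm H}_N\Psi_N\rangle\geq\tr H_\TF\gamma_{\Psi_N}+N\big(\mu-D(\varrho)-C\hbar\big).
\end{equation}
The left side equals $E_N+N\ve_N$, so \eqref{eq:ub} and \eqref{eq:lb} give the claim.
\end{proof}

\section{Phase space estimates}\label{sec:phase}

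The two lemmas of this section concern a single density matrix. The first passes from its energy to its Husimi function.

\begin{lemma}\label{lem:bath}
Let $M\geq1$ and $\eta\geq\hbar$, and let $\gamma$ be a density matrix with
\begin{equation}\label{eq:hyp}
\tr\gamma\leq MN,\qquad\tr H_\TF\gamma\leq N(e+M\eta).
\end{equation}
Then, with constants that also depend on $M$,
\begin{equation}\label{eq:bath}
\int|h|\,|m_\gamma-f|\leq C\eta,\qquad\|m_\gamma-f\|_{L^1}\leq C\eta^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $0\leq m_\gamma\leq1$ and $f=\1(h<0)$, the function $h(m_\gamma-f)$ is non-negative. By \eqref{eq:dual} and Lemma \ref{lem:TF}(2),
\[
\int|h|\,|m_\gamma-f|=\int h(m_\gamma-f)=N^{-1}\tr T(h)\gamma-e\leq C\eta .
\]
If $\eta\leq\frac14$, we split the integral of $|m_\gamma-f|$ at $|h|=\eta^{1/2}$ and use Lemma \ref{lem:TF}(3):
\[
\|m_\gamma-f\|_{L^1}\leq\big|\{|h|\leq\eta^{1/2}\}\big|+\eta^{-1/2}\int|h|\,|m_\gamma-f|\leq C\eta^{1/2}.
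\]
If $\eta>\frac14$, it suffices to note that $\|m_\gamma-f\|_{L^1}\leq M+1$.
\end{proof}

The second passes from the Husimi function back to the operator.

\begin{lemma}\label{lem:lift}
Let $\gamma$ be a density matrix of trace $N$, and let $\kappa\equiv\|m_\gamma-f\|_{L^1}$. Then
\begin{equation}
\|\gamma-\Gamma\|_\Tr\leq N\sqrt{2\kappa},\qquad\|f_\gamma-f\|_{L^2}\leq\sqrt{2\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
Write $m=m_\gamma$. Since $f$ is a characteristic function, $|m-f|=m+f-2mf$. Both $m$ and $f$ have integral one, so $\int mf=1-\kappa/2$. By \eqref{eq:dual},
\[
\tr\gamma(1-\Gamma)=\tr\Gamma(1-\gamma)=N\kappa/2 .
\]
If $X$ is a density matrix and $0\leq Y\leq1$, then $Y^2\leq Y$, and hence
\begin{equation}\label{eq:XY}
\|YX\|_\Tr=\|XY\|_\Tr\leq\|X^{1/2}\|_\HS\|X^{1/2}Y\|_\HS\leq(\tr X)^{1/2}(\tr XY)^{1/2}.
\end{equation}
We apply this to both terms of the identity
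\begin{equation}\label{eq:split}
\gamma-\Gamma=\gamma(1-\Gamma)-(1-\gamma)\Gamma .
\end{equation}
Each has trace norm at most $N\sqrt{\kappa/2}$, which proves the first bound.

For the second, recall that $m=Sf_\gamma$ with $0\leq S\leq1$, so that $(1-S)^2\leq1-S^2$. Also $\|f_\gamma\|_{L^2}^2=N^{-1}\tr\gamma^2\leq1$. Therefore
\[
\|f_\gamma-m\|_{L^2}^2\leq1-\|m\|_{L^2}^2,\qquad\|m-f\|_{L^2}^2=\|m\|_{L^2}^2-1+\kappa .
\]
The two right sides add up to $\kappa$, and the triangle inequality gives the claim.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{lem:energy}, $\gamma_{\Psi_N}$ satisfies \eqref{eq:hyp} with $\eta=\ve_N+\hbar$ and with $M$ depending only on $U$ and $V$. Lemma \ref{lem:bath} gives $\kappa\leq C(\ve_N+\hbar)^{1/2}$. Lemma \ref{lem:lift} then gives \eqref{eq:main1} and, by \eqref{eq:wigner}, also \eqref{eq:main2}.

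Finally, $N^{-1/6}=\hbar^{1/2}$, and the two fractions in \eqref{eq:old} add up to $\frac12$, so that $\delta\leq\frac18$. This proves \eqref{eq:main3}.
\end{proof}

\appendix

\section{The Weyl quantization is not trace class}\label{app:weyl}

The obstruction is known in time-frequency analysis; see \cite{RT} on Weyl quantizations of characteristic functions. We include the proof.

\begin{proof}[Proof of Proposition \ref{prop:weyl}]
For a unit vector $u\in L^2(\R^3)$, the Wigner function of $|u\rangle\langle u|$ is
\[
8\int_{\R^3}u(x)\,\overline{u(2q-x)}\,e^{-2i(x-q)\cdot p/\hbar}\,dx .
\]
It is continuous in $(q,p)$ and bounded by $8$. Suppose that the self-adjoint operator $\gamma_\TF$ is trace class. Then $\gamma_\TF=\sum_k\lambda_k|u_k\rangle\langle u_k|$ with $(u_k)$ orthonormal and $\sum_k|\lambda_k|<\infty$. The corresponding series of Wigner functions converges uniformly, and it converges to $f$ in $L^2$. So $f$ agrees almost everywhere with a continuous function. That function takes values in $\{0,1\}$, hence it is constant on $\R^6$. This contradicts $\int f=1$.
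\end{proof}

\section{Further estimates}\label{app:more}

By \eqref{eq:lower}, Lemma \ref{lem:TF}(1) and \eqref{eq:e},
\begin{equation}\label{eq:Gamma}
\tr H_\TF\Gamma=N\int\big(|p|^2+\tfrac32\hbar+W*G\big)f\leq N(e+C\hbar).
\end{equation}
Thus $\Gamma$ satisfies \eqref{eq:hyp} with $\eta=\hbar$.

\begin{proof}[Proof of Corollary \ref{cor}]
The $L^2$ bound is \eqref{eq:main2}. Next, $m_\Gamma=S^2f$ and $S^2\leq S$, so Lemma \ref{lem:bath} gives
\[
\|f_\Gamma-f\|_{L^1}=2-2\langle f,Sf\rangle\leq2-2\langle f,S^2f\rangle=\|m_\Gamma-f\|_{L^1}\leq C\hbar^{1/2}.
\]
It remains to bound $\int b\,(f_N-f)$ uniformly when $b$ is a plane wave, or a function of $q$ alone or of $p$ alone with $|b|\leq1$. In each case the Weyl quantization $B$ of $b$ has operator norm at most one. Hence the quantity in question is
\[
N^{-1}\tr B(\gamma_{\Psi_N}-\Gamma)+\int b\,(f_\Gamma-f),
\]
and its modulus is at most $C(\ve_N+\hbar)^{1/4}+C\hbar^{1/2}$.
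\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\textit{Step 1.} We show that \eqref{eq:hyp} implies
\begin{equation}\label{eq:step1}
\|\gamma-\Gamma\|_\Tr\leq CN\eta^{1/2}|\ln\hbar|^{1/2}.
\end{equation}
Let $m=m_\gamma$, and let $\Omega\equiv\{h\leq\frac12\}$, which is a bounded set. We rewrite \eqref{eq:split} as
\[
\gamma-\Gamma=\gamma\,T(\1_\Omega-f)-(1-\gamma)\,T(f)+\gamma\,T(\1_{\Omega^c}).
\]
By \eqref{eq:XY} and \eqref{eq:bath}, the last term has trace norm at most
\[
CN\Big(\int_{\Omega^c}m\Big)^{1/2}\leq CN\eta^{1/2}.
\]
The rank one operators $\gamma|\phi_z\rangle\langle\phi_z|$ and $(1-\gamma)|\phi_z\rangle\langle\phi_z|$ have trace norms at most $m(z)^{1/2}$ and $(1-m(z))^{1/2}$, respectively. The first two terms therefore contribute at most
\[
N\int_\Omega|m-f|^{1/2}\leq N\Big(\int(|h|+\hbar)|m-f|\Big)^{1/2}\Big(\int_\Omega\frac{dz}{|h|+\hbar}\Big)^{1/2}.
\]
The first integral on the right is at most $C\eta$, by \eqref{eq:bath} and $\|m-f\|_{L^1}\leq M+1$. By Lemma \ref{lem:TF}(3), the second is
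\[
\int_0^\infty\frac{|\Omega\cap\{|h|\leq t\}|}{(t+\hbar)^2}\,dt\leq C\int_0^\infty\frac{\min(t,1)}{(t+\hbar)^2}\,dt\leq C|\ln\hbar| .
\]
This proves \eqref{eq:step1}. With Lemma \ref{lem:energy}, it gives \eqref{eq:sharp} for $\omega=\Gamma$.

\smallskip
\textit{Step 2.} By \eqref{eq:step1} and the triangle inequality, it suffices to check that the other two choices of $\omega$ satisfy \eqref{eq:hyp} with $\eta=\hbar$. For the spectral projection, $\tr H_\TF\omega\leq\tr H_\TF\Gamma$, and \eqref{eq:Gamma} applies. For a Hartree minimizer, $D(\varrho_\omega-\varrho)\geq0$ and \eqref{eq:ub} give
\[
\tr H_\TF\omega-ND(\varrho)\leq\mathscr E_N(\omega)\leq\mathscr E_N(\Gamma)\leq N\big(e-D(\varrho)+C\hbar\big).
\]
To bound the trace we use the Lieb-Thirring inequality \cite{LT}, which states that $\tr(-\hbar^2\Delta+v)_-\leq C\hbar^{-3}\int v_-^{5/2}$. With $v=W-1$ it gives, in both cases,
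\[
\tr\omega\leq\tr H_\TF\omega+\tr(H_\TF-1)_-\leq CN .
\]

\smallskip
\textit{Step 3.} We prove the optimality of the power. Let $\Psi$ be a ground state, which exists because ${\rm H}_N$ has compact resolvent. For $s\in\R^3$ with $|s|=\hbar^{1/4}$, put $\Psi^s\equiv e^{is\cdot(x_1+\dots+x_N)/\hbar}\Psi$. The energies of $\Psi^s$ and $\Psi^{-s}$ add up to $2E_N+2N|s|^2$. Hence $\Psi^s$ is an approximate ground state with rate at most $2N^{-1/6}$.

Let $m$ be the Husimi function of $\gamma_\Psi$. That of $\gamma_{\Psi^s}$ is $m^s(q,p)\equiv m(q,p-s)$, and we define $f^s$ in the same way. By \eqref{eq:dual} and Lemmas \ref{lem:energy} and \ref{lem:bath},
\[
N^{-1}\|\gamma_{\Psi^s}-\gamma_\Psi\|_\Tr\geq\|m^s-m\|_{L^1}\geq\|f^s-f\|_{L^1}-C\hbar^{1/2}.
\]
Now $\int p\,(f^s-f)=s$, and $|p|\leq C$ wherever $f^s\neq f$ outside a null set. Thus $\|f^s-f\|_{L^1}\geq\hbar^{1/4}/C$. It follows that no operator $\omega$ is within $o(N\hbar^{1/4})$ of both $\gamma_\Psi$ and $\gamma_{\Psi^s}$ in trace norm.
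\end{proof}

\begin{thebibliography}{99}

\bibitem{Bach1} V.~Bach, \textit{Error bound for the Hartree-Fock energy of atoms and molecules}, Commun. Math. Phys. \textbf{147} (1992), 527--549.

\bibitem{Bach2} V.~Bach, \textit{Hartree-Fock theory, Lieb's variational principle, and their generalizations}, arXiv:2209.10189.

\bibitem{C23} E.~C\'ardenas, \textit{Norm convergence of confined fermionic systems at zero temperature}, arXiv:2312.03953.

\bibitem{C25} E.~C\'ardenas, \textit{The quantitative semi-classical limit of a large Fermi system at zero temperature}, arXiv:2505.24706.

\bibitem{CL} E.~C\'ardenas and L.~Lafleche, \textit{Commutator estimates and quantitative local Weyl's law for Schr\"odinger operators with non-smooth potentials}, arXiv:2501.01381.

\bibitem{FLS} S.~Fournais, M.~Lewin and J.~P.~Solovej, \textit{The semi-classical limit of large fermionic systems}, Calc. Var. Partial Differential Equations \textbf{57} (2018), 105.

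\bibitem{GS} G.~M.~Graf and J.~P.~Solovej, \textit{A correlation estimate with applications to quantum systems with Coulomb interactions}, Rev. Math. Phys. \textbf{6} (1994), 977--997.

\bibitem{Lieb1} E.~H.~Lieb, \textit{Variational principle for many-fermion systems}, Phys. Rev. Lett. \textbf{46} (1981), 457--459; erratum, \textbf{47} (1981), 69.

\bibitem{Lieb2} E.~H.~Lieb, \textit{Thomas-Fermi and related theories of atoms and molecules}, Rev. Mod. Phys. \textbf{53} (1981), 603--641.

\bibitem{LS} E.~H.~Lieb and B.~Simon, \textit{The Thomas-Fermi theory of atoms, molecules and solids}, Adv. Math. \textbf{23} (1977), 22--116.

\bibitem{LT} E.~H.~Lieb and W.~Thirring, \textit{Bound for the kinetic energy of fermions which proves the stability of matter}, Phys. Rev. Lett. \textbf{35} (1975), 687--689.

\bibitem{Mik} S.~Mikkelsen, \textit{Sharp semiclassical spectral asymptotics for Schr\"odinger operators with non-smooth potentials}, preprint (2023).

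\bibitem{Ons} L.~Onsager, \textit{Electrostatic interaction of molecules}, J. Phys. Chem. \textbf{43} (1939), 189--196.

\bibitem{PP} S.~Petrat and P.~Pickl, \textit{A new method and a new scaling for deriving fermionic mean-field dynamics}, Math. Phys. Anal. Geom. \textbf{19} (2016), 3. See also S.~Petrat, arXiv:1403.1519.

\bibitem{RT} J.~Ramanathan and P.~Topiwala, \textit{Time-frequency localization via the Weyl correspondence}, SIAM J. Math. Anal. \textbf{24} (1993), 1378--1393.

\bibitem{Thi} W.~Thirring, \textit{A lower bound with the best possible constant for Coulomb Hamiltonians}, Commun. Math. Phys. \textbf{79} (1981), 1--7.

\end{thebibliography}

\end{document}
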